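\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\Dperf}{\mathbf{D}_{\mathrm{perf}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\whotimes}{\mathbin{\widehat{\otimes}}}
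\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Cohomology of families of $(\varphi,\Gamma)$-modules\\ without slope filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the full theorem of Kedlaya, Pottharst and Xiao on arithmetic families of $(\varphi,\Gamma)$-modules: the Herr complex and the Iwasawa complex are perfect, commute with base change, and satisfy Tate duality and the Euler--Poincar\'e formula. We use neither slope filtrations nor Galois cohomology, and the case of a point is not assumed. The Euler characteristic is computed at a character near the boundary of weight space, where it reduces to the dimension of a fiber of a vector bundle.
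\end{abstract}

\tableofcontents

\section{Introduction}

Many constructions with families of $p$-adic Galois representations, from Selmer complexes to triangulations over eigenvarieties, are carried out in the larger category of $(\varphi,\Gamma)$-modules over a relative Robba ring. They depend on the theorem of Kedlaya, Pottharst and Xiao \cite{kpx} that cohomology in this category has the same finiteness and duality properties as Galois cohomology.

The original proof is built on the case of a point, which is already deep. In that case Liu \cite{liu} reduces to \'etale modules by Kedlaya's slope filtration theorem \cite{kedlaya}, and then uses Tate's theorems on Galois cohomology. The passage to families in \cite{kpx} adds a structure theorem for $M^{\psi=0}$, a study of torsion $(\varphi,\Gamma)$-modules, an explicit Iwasawa pairing, and two further d\'evissages.

In this paper we prove the whole theorem by working directly on annuli, with none of these ingredients. Apart from the definitions and homological algebra, we use the acyclicity theorems of Tate and Kiehl, basic facts on Banach and Fr\'echet spaces, and the self-duality of the Robba ring. Here is the statement; the terminology is recalled in \S\ref{S:definitions}.

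\begin{theoremstar}
Let $K$ be a finite extension of $\Qp$ and $A$ a $\Qp$-affinoid algebra, and put $\Lambda_A=\calR_A^\infty(\Gamma_K)$. Let $M$ be a $(\varphi,\Gamma_K)$-module over $\calR_A(\pi_K)$, given as the sections of a vector bundle, and let $M^*$ be its Cartier dual.
\begin{enumerate}
\item[(1)] The module $M$ is finite projective over $\calR_A(\pi_K)$.
\item[(2)] The map $\rmC_{\varphi,\gamma}(M)\to\rmC_{\psi,\gamma}(M)$ is a quasi-isomorphism, and these complexes lie in $\Dperf^{[0,2]}(A)$. The Iwasawa complex $\rmC_\psi(M)$ lies in $\Dperf^{[0,2]}(\Lambda_A)$.
\item[(3)] Both $\rmC_{\varphi,\gamma}(M)$ and $\rmC_\psi(M)$ have Euler characteristic $-[K:\Qp]\rank M$.
\item[(4)] The Tate pairing induces isomorphisms
\begin{align*}
\rmC_{\varphi,\gamma}(M)&\cong\RHom_A(\rmC_{\varphi,\gamma}(M^*),A)[-2],\\
\rmC_\psi(M)&\cong\RHom_{\Lambda_A}(\rmC_\psi(M^*)^\iota,\Lambda_A)[-2].
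\end{align*}
\item[(5)] For every morphism $A\to B$ of $\Qp$-affinoid algebras, the maps
\[
\rmC_{\varphi,\gamma}(M)\Lotimes_AB\to\rmC_{\varphi,\gamma}(M\whotimes_AB),\qquad
\rmC_\psi(M)\Lotimes_{\Lambda_A}\Lambda_B\to\rmC_\psi(M\whotimes_AB)
\]
are quasi-isomorphisms.
\end{enumerate}
\end{theoremstar}

The proof comes from one exact sequence. If $M^r$ denotes the sections of $M$ on a fixed half-open annulus, there is a short exact sequence of complexes
\[
0\to (M^{r/p})^{\psi=0}[-1]\to\big[M^r\xrightarrow{\varphi-1}M^{r/p}\big]\to\big[M^r\xrightarrow{\psi-1}M^r\big]\to0.
\]
The cohomology of the right term does not depend on $r$, and that of the middle term can be computed on a closed annulus. We take $\Gamma$-cohomology in two situations. If $M$ is fixed and $r$ is small, the \emph{left} term contributes nothing, and finiteness follows from compactness. If $r$ is fixed and $M$ is twisted by a character near the boundary of weight space, the \emph{middle} term contributes nothing. For a character of finite order, the contribution of the left term is then a sum of fibers of $M$ at points $\pi=\zeta-1$, with $\zeta$ a root of unity. This gives the Euler--Poincar\'e formula, together with the uniform bound that makes the Iwasawa complex perfect. Duality follows from finiteness by means of residues.

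The first of these two arguments is known, and we claim no novelty for \S\ref{S:finiteness}. The Cartan--Serre method was applied to Herr complexes by Kedlaya--Liu \cite{kl-finiteness} and Kedlaya--Pottharst \cite{kp}, and in the form used here by Bellovin \cite{bellovin}; see also Steingart \cite{steingart1}. Finiteness and duality for the Herr complex have also been obtained from six-functor formalisms, by Ansch\"utz--Le Bras--Mann \cite{alm} and Mikami \cite{mikami}. For the Iwasawa complex, Jain \cite{jain} treats pseudorigid families by a Cartan--Serre argument up to homotopy over Banach distribution algebras. Closer to our \S\ref{S:iwasawa} is the work of Steingart \cite{steingart2} and Schneider--Steingart \cite{ss} on Lubin--Tate modules over a field, where coadmissibility is deduced from a comparison with the family of twists. In the cyclotomic case this comparison appears in \cite{pottharst} and \cite[Theorem~4.4.8]{kpx}.

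The main new point is the second argument. The earlier proofs of the general Euler--Poincar\'e formula over the Robba ring that we know of all pass through Galois cohomology. In particular, Bellovin \cite{bellovin} also argues by deformation, but she deforms the pieces of the slope filtration to \'etale modules and then applies Tate's formula. Our calculation on $M^{\psi=0}$ is a twisted form of one that goes back to Cherbonnier--Colmez \cite{cc} and was developed in \cite{colmez}, \cite{chenevier} and \cite[\S3.1]{kpx}. The link between the Euler characteristic and the kernel of $\psi$, and the use of residues for duality, are found in Herr's treatment of the \'etale case \cite{herr1,herr2}. Topological duality for Herr complexes over Robba rings is also used by Schneider--Venjakob \cite{sv}.

\subsubsection*{Structure of the paper}

In \S\ref{S:families} we prove two general criteria for a complex to be perfect, recall the definitions, and obtain part (1) of the theorem. In \S\ref{S:psi} we study the three terms of the exact sequence above. In \S\ref{S:herr} we prove the assertions about the Herr complex, and in \S\ref{S:iwasawa} we deduce those about the Iwasawa complex.

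\subsubsection*{Notation}

The prime $p$ is arbitrary, and $\omega=p^{-1/(p-1)}$. We put $K_\infty=K(\mu_{p^\infty})$ and identify $\Gamma=\Gamma_K=\mathrm{Gal}(K_\infty/K)$ with an open subgroup of $\Zp^\times$ by the cyclotomic character. We write $\Gamma=\Delta\times\gamma^{\Zp}$ with $\Delta$ finite. The ring $\Lambda_A$ consists of the power series in $X=[\gamma]-1$ with coefficients in $A[\Delta]$ that converge on the open unit disc. A superscript $\iota$ denotes the twist of a $\Lambda_A$-module by the involution $[g]\mapsto[g]^{-1}$.

Rigid spaces are those of Tate, and $\kappa_y$ is the residue field at a point $y$. A complex of $R$-modules lies in $\Dperf^{[a,b]}(R)$ if it is quasi-isomorphic to a complex $P$ of finite projective modules in degrees $[a,b]$. Its Euler characteristic is the locally constant function $\sum(-1)^i\rank P^i$ on $\Spec R$.

\section{Families of $(\varphi,\Gamma)$-modules}\label{S:families}

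We begin with two criteria for perfectness, which do not involve $\varphi$ or $\Gamma$. Both are variants of classical arguments, and we include the proofs. We then introduce the objects of the main theorem.

\subsection{Complexes over quasi-Stein spaces}

\begin{hypothesis}
In this subsection, $Y$ is a quasi-Stein rigid space over $\Qp$ of finite dimension. Thus $Y$ is an admissible increasing union of affinoids $Y_n=\Max(R_n)$ such that $R_{n+1}\to R_n$ has dense image. We put $R=\varprojlim R_n$.
\end{hypothesis}

We use Theorems A and B in the following form \cite{kiehl}, \cite[\S3]{st}. The maps $R\to R_n$ are flat. For a coherent sheaf $\calF$, the space $\calF(Y)=\varprojlim\calF(Y_n)$ is Fr\'echet, and
\[
\calF(Y)\otimes_RR_n=\calF(Y_n),\qquad H^1(Y,\calF)=\mathbf{R}^1\varprojlim\calF(Y_n)=0.
\]
The $R$-modules of the form $\calF(Y)$ are called \emph{coadmissible}. They are stable under kernels and cokernels, and by the five lemma under extensions.

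The next argument is in the style of Forster \cite{forster}; for nonarchimedean versions, compare \cite[\S2.2]{bellovin-hodge} and \cite[\S2.6]{kl-imperfect}.

\begin{lemma}\label{L:generation}
If $\calF$ is a coherent sheaf on $Y$ whose fibers $\calF\otimes\kappa_y$ have bounded dimension, then $\calF(Y)$ is a finite $R$-module.
\end{lemma}
\begin{proof}
By Theorem B, it is enough to generate $\calF$ by finitely many global sections. Let $m$ be the largest fiber dimension and $Z$ the Zariski closed set where it is attained. We induct on $(m,\dim Z)$ in lexicographic order, the case $m=0$ being trivial. Choose a countable set $S\subseteq Z$ meeting every irreducible component of every $Z\cap Y_n$. For $y\in S$, the sections that vanish in $\calF\otimes\kappa_y$ form a proper closed subspace of $\calF(Y)$. By Baire's theorem, some section $f$ vanishes at no point of $S$. The locus where $\calF/\calO_Yf$ has fiber dimension $m$ is then a Zariski closed subset of $Z$ that misses $S$. It is empty or has smaller dimension than $Z$, so the induction hypothesis applies to $\calF/\calO_Yf$.
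\end{proof}

\begin{prop}\label{P:globalize}
Let $D$ be a complex of $R$-modules with coadmissible cohomology. Suppose that $D\otimes_RR_n\in\Dperf^{[a,b]}(R_n)$ for all $n$, and that $\dim_{\kappa_y}H^*(D\Lotimes_R\kappa_y)$ is bounded for $y\in Y$. Then $D\in\Dperf^{[a,b]}(R)$.
\end{prop}
\begin{proof}
The sheaf $\calF$ attached to $H^b(D)$ has fibers $H^b(D\Lotimes_R\kappa_y)$. Lemma~\ref{L:generation} therefore gives a map $R^m[-b]\to D$ that is surjective on $H^b$.

If $a=b$, then $D\cong\calF(Y)[-b]$ and $\calF$ is locally free. The surjection $\calO_Y^m\to\calF$ splits, because $\mathcal{H}om(\calF,\calO_Y^m)\to\mathcal{H}om(\calF,\calF)$ is surjective on global sections by Theorem B. Hence $\calF(Y)$ is finite projective.

If $a<b$, let $D'$ be the cone. Each $D'\otimes_RR_n$ is represented by a complex of finite projective modules in degrees $[a,b]$ whose last differential is surjective. So $D'$ satisfies the hypotheses for $[a,b-1]$, and we conclude by induction.
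\end{proof}

\subsection{Complexes of Banach modules}

\begin{defn}
A Banach $A$-module is \emph{topologically projective} if it is a topological direct summand of the module $c_0(A)$ of null sequences. A map of Banach $A$-modules is \emph{compact} if it is a limit, in operator norm, of continuous $A$-linear maps with finitely generated image.
\end{defn}

Topologically projective modules are flat, since $N\otimes_Ac_0(A)=c_0(N)$ is exact in the finite $A$-module $N$. By the open mapping theorem, a continuous surjection from a Banach module onto a topologically projective one splits. Hence a bounded acyclic complex of such modules is contractible. Applying this to a cone, we see that \emph{a continuous quasi-isomorphism between bounded complexes of topologically projective modules is a continuous homotopy equivalence}.

\begin{lemma}[after Cartan--Serre]\label{L:CS}
Let $u\colon C\to C'$ be a quasi-isomorphism between complexes of topologically projective Banach $A$-modules in degrees $[a,b]$, and suppose that $u$ is compact in each degree. Then $C$ is continuously homotopy equivalent to a complex of finite projective $A$-modules in degrees $[a,b]$.
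\end{lemma}
\begin{proof}
Let $v$ be a homotopy inverse of $u$. In each degree $vu$ is compact, so we can write $1-vu=w-f$, where $\|w-1\|<1$ and $f$ has finitely generated image. The kernel of $1-vu$ lies in $w^{-1}(\Image f)$, and its cokernel is a quotient of $\Image f$. Since $A$ is noetherian, both are finite. So the endomorphism of $H^i(C)$ induced by $1-vu$ has finite kernel and cokernel. This endomorphism is zero, hence $H^i(C)$ is finite.

Over a noetherian ring, a complex of flat modules in degrees $[a,b]$ with finite cohomology receives a quasi-isomorphism from a complex of finite projective modules in degrees $[a,b]$ \cite[\S5, Lemma~1]{mumford}. Such a map to $C$ is automatically continuous, and is therefore a homotopy equivalence.
\end{proof}

\subsection{$(\varphi,\Gamma)$-modules and their cohomology}\label{S:definitions}

\begin{notation}\label{N:rings}
Let $I\subset(0,1)$ be an interval $[s,r]$ or $(0,r]$, with $s,r$ rational. We write $\calR_A^I$ for the ring of functions on the product of $\Max(A)$ with the annulus $\{|\pi|=\omega^t:t\in I\}$. For closed $I$ it is normed by the larger of the Gauss norms at the two endpoints. A superscript $r$ stands for $(0,r]$, and $\calR_A=\bigcup_r\calR_A^r$. We omit the subscript when $A=\Qp$. The actions are $\varphi(\pi)=(1+\pi)^p-1$ and $g(\pi)=(1+\pi)^g-1$ for $g\in\Gamma$, and $\calR_A^{I/p}$ is free over $\varphi(\calR_A^I)$ with basis $(1+\pi)^i$, $0\le i<p$.

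We recall the following features of the construction of the ring $\calR(\pi_K)$ (see \cite[\S I]{berger}). For small $r_0$, it is the base change of a finite \'etale $\calR^{r_0}$-algebra $\calR^{r_0}(\pi_K)$, free of rank $[K_\infty:\Qp(\mu_{p^\infty})]$. The actions of $\varphi$ and $\Gamma$ extend to this algebra, and $\varphi^*\calR^{r_0}(\pi_K)\cong\calR^{r_0/p}(\pi_K)$ as $\calR^{r_0/p}$-modules. Moreover, $\calR^{r_0}(\pi_K)$ is itself the ring of functions on a half-open annulus over a finite unramified extension $F'$ of $\Qp$, on which $\varphi$ acts as Frobenius. Coefficients in $A$ are added by completed tensor product. We always measure radii by $\pi$, which rescales those of \cite{kpx} by a constant.
\end{notation}

\begin{defn}
A \emph{$(\varphi,\Gamma)$-module} over $\calR_A(\pi_K)$ is given, for some small $r_0$, by a vector bundle on the relative annulus with ring of functions $\calR_A^{r_0}(\pi_K)$, with commuting semilinear actions of $\varphi$ and $\Gamma$. Writing $M^I$ for its sections over $I\subseteq(0,r_0]$, we require that $\varphi^*M^I\to M^{I/p}$ be an isomorphism and that $\Gamma$ act continuously on $M^I$, for all closed $I$. We put $M=\varinjlim_rM^r$. The rank of the bundle is invariant under $\varphi$, so it is a locally constant function $\rank M$ on $\Max(A)$. The \emph{Cartier dual} is $M^*=M^\vee(1)$, where $(1)$ is the twist by the cyclotomic character.
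\end{defn}

\begin{prop}\label{P:projective}
The module $M^{r_0}$ is finite projective over $\calR_A^{r_0}(\pi_K)$, and all the $M^I$ and $M$ are obtained from it by base change.
\end{prop}
\begin{proof}
The relative annulus is quasi-Stein with finitely many connected components, so the rank is bounded. By Proposition~\ref{P:globalize} with $a=b=0$, the bundle is a direct summand of a finite free one.
\end{proof}

\begin{convention}
We shrink $r_0$ so that it is not an integral power of $p$. From now on, the letter $r$ denotes a number of the form $r_0/p^m$ with $m\ge0$. We realize $M^{r_0}$ as a direct summand of a finite free module over the \emph{smaller} ring $\calR_A^{r_0}$, and give $M^I$ the induced norm for closed $I$. Laurent expansions show that all restriction maps between the $M^I$ are injective.
\end{convention}

Iterating the isomorphism $\varphi^*M^I\cong M^{I/p}$ gives topological decompositions
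\begin{equation}\label{E:decomposition}
M^{I/p^n}=\bigoplus_{i\bmod p^n}(1+\pi)^i\varphi^n(M^I).
\end{equation}
The operator $\psi\colon M^{I/p}\to M^I$ sends $\sum_{i=0}^{p-1}(1+\pi)^i\varphi(v_i)$ to $v_0$. It is a continuous left inverse of $\varphi$ and commutes with $\Gamma$.

\begin{lemma}\label{L:continuity}
For closed $I$, the operator norm of $g-1$ on $M^I$ tends to $0$ as $g\to1$ in $\Gamma$, and the spectral radius $\lim_j\|(\gamma-1)^j\|^{1/j}$ of $\gamma-1$ on $M^I$ is less than $1$.
\end{lemma}
\begin{proof}
We have $g(\pi)/\pi\to1$ in $\calR^I$. If $|g(\pi)/\pi-1|\le\epsilon<1$, then $|(g(\pi)/\pi)^j-1|\le\epsilon$ for all $j\in\ZZ$, so $\|g-1\|\le\epsilon$ on $\calR_A^I$. The first claim follows from the identity $(g-1)(fv)=(g-1)(f)\,v+g(f)\,(g-1)(v)$, applied to finitely many generators $v$ of $M^I$. In particular, $\sup_g|gv|$ is an equivalent norm. For this invariant norm, the congruence $(\gamma-1)^{p^n}\equiv\gamma^{p^n}-1\pmod{p\ZZ[\gamma]}$ gives $\|(\gamma-1)^{p^n}\|<1$ for large $n$.
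\end{proof}

Thus $\Lambda_A$ acts on all the $M^I$ and on $M$, commuting with $\varphi$ and $\psi$.

\begin{defn}
For a $\Lambda_A$-module $V$, put $\rmC_\gamma(V)=[V^\Delta\xrightarrow{\gamma-1}V^\Delta]$ in degrees $0,1$. For a complex $V$, take the total complex. The functor $\rmC_\gamma$ is exact, preserves quasi-isomorphisms, and commutes with products. For a module, its two cohomology groups are the invariants and the coinvariants of $\Gamma$. The \emph{Herr complex} and its variant for $\psi$ are
\[
\rmC_{\varphi,\gamma}(M)=\rmC_\gamma\big([M\xrightarrow{\varphi-1}M]\big),\qquad
\rmC_{\psi,\gamma}(M)=\rmC_\gamma\big([M\xrightarrow{\psi-1}M]\big),
\]
in degrees $[0,2]$. The pair $(1,-\psi)$ defines a map from the first to the second. We write $H^i(M)$ for the cohomology of $\rmC_{\varphi,\gamma}(M)$. The \emph{Iwasawa complex} is the complex of $\Lambda_A$-modules $\rmC_\psi(M)=[M\xrightarrow{\psi-1}M]$ in degrees $1,2$.
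\end{defn}

\begin{remark}
For odd $p$, the complexes of \cite{kpx} use a topological generator $\gamma_K$ of all of $\Gamma$. If $\gamma$ is its pro-$p$ component, then our complexes are the $\Delta$-invariant summands of those. The complementary summands are acyclic, because $\gamma_K-1$ is a unit in the corresponding factor of $\Zp[\![\Gamma]\!]$.
\end{remark}

\section{The $\psi$ operator}\label{S:psi}

We now study the exact sequence of the introduction. It is important that the first subsection makes no use of $\Gamma$: its results hold with the same radius for all twists of $M$.

\subsection{Change of radius}

\begin{notation}
Put $N^I=(M^I)^{\psi=0}$. For $0<s\le r/p$, define complexes in degrees $0,1$ by
\[
\Phi^r=[M^r\xrightarrow{\varphi-1}M^{r/p}],\quad
\Phi^{[s,r]}=[M^{[s,r]}\xrightarrow{\varphi-1}M^{[s,r/p]}],\quad
\Psi^r=[M^r\xrightarrow{\psi-1}M^r].
\]
Since $\psi\varphi=1$, we have a $\Gamma$-equivariant exact sequence
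\begin{equation}\label{E:basic}
0\to N^{r/p}[-1]\to\Phi^r\xrightarrow{(1,-\psi)}\Psi^r\to0.
\end{equation}
\end{notation}

\begin{lemma}\label{L:radius}
For every $r$, the following maps are quasi-isomorphisms:
\begin{enumerate}
\item[(1)] the inclusion $\Psi^r\to[M\xrightarrow{\psi-1}M]$;
\item[(2)] the restriction $\Phi^r\to\Phi^{[s,r]}$, for $0<s\le r/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every element of $M/M^r$ is killed by a power of $\psi$, so $\psi-1$ is bijective on $M/M^r$.

(2) The restriction $\Phi^{[s/p,r]}\to\Phi^{[s,r]}$ is injective, with cokernel
\[
M^{[s,r]}/M^{[s/p,r]}\xrightarrow{\varphi-1}M^{[s,r/p]}/M^{[s/p,r/p]}.
\]
Here $\varphi$ induces zero. The map induced by $1$ is bijective, by Tate's acyclicity theorem for the cover $[s/p,r]=[s/p,r/p]\cup[s,r]$. So all transition maps in the system $(\Phi^{[s/p^n,r]})_n$ are quasi-isomorphisms. Its limit is $\Phi^r$, and its terms have vanishing $\mathbf{R}^1\varprojlim$ by Theorem B.
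\end{proof}

\subsection{$\Gamma$-cohomology of $M^{\psi=0}$}

The following proposition is the main calculation of the paper. Its first part is well known. The second is the source of the Euler--Poincar\'e formula.

\begin{prop}\label{P:psi=0}
For all sufficiently small $r$, the following hold.
\begin{enumerate}
\item[(1)] The complex $\rmC_\gamma(N^r)$ is acyclic.
\item[(2)] Suppose that $A$ is a field. Let $L/A$ be a finite extension, and let $\eta\colon\Gamma\to L^\times$ be a character whose order is finite and sufficiently large in terms of $M$ and $r$. Then $\rmC_\gamma(N^r\otimes_AL(\eta^{-1}))$ has cohomology only in degree $1$, of dimension $[K:\Qp]\rank M$ over $L$.
\end{enumerate}
\end{prop}
\begin{proof}
We treat both parts together, putting $L=A$ and $\eta=1$ in case (1). Write $M_L^I=M^I\otimes_AL$ and $N_\eta^I=N^I\otimes_AL(\eta^{-1})$. Let $I$ be one of the two intervals $J=[r_0/p,r_0]$ and $J'=[r_0,r_0]$. The interval $J$ contains exactly one power $p^{1-k}$ of $p$, and $J'$ contains none. A root of unity $\zeta$ of order $p^j>1$ has $|\zeta-1|=\omega^{p^{1-j}}$. So for $\zeta\in\mu_{p^\infty}$, the point $\pi=\zeta-1$ lies on the annulus of $I$ exactly when $I=J$ and $\zeta$ has order $p^k$.

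\emph{Step 1: a perturbation.} Let $\zeta=1$ in case (1) and $\zeta\in\mu_{p^\infty}(L)$ in case (2), and put $a=\zeta-1$. Multiplication by $\pi-a$ on $\calR_L^I$ has a left inverse of norm at most $\omega^{-r_0}$. Indeed, both Gauss norms of $\pi-a$ are at least $\omega^{r_0}$, and we may take $f\mapsto(f-f(a))/(\pi-a)$ if $a$ lies on the annulus, and $f\mapsto f/(\pi-a)$ if it does not. Apply this map in each coordinate and project to $M_L^I$. We obtain a left inverse $\ell$ of $\pi-a$ on $M_L^I$ with $\|\ell\|\le c$, where $c$ does not depend on $L$ or $\zeta$.

Put $U_n=1+p^n\Zp$. By Lemma~\ref{L:continuity}, there is $n_0\ge2$ such that $U_{n_0}\subseteq\Gamma$ and $\|u-1\|<1/c$ on $M^J$ and $M^{J'}$ for all $u\in U_{n_0}$. This bound persists on $M_L^I$. For such $u$, put $h=(1+\pi)(u-1)$. Then
\[
(1+\pi)u-\zeta=(\pi-a)+h=(1+h\ell)\circ(\pi-a),
\]
and $1+h\ell$ is an automorphism because $\|h\ell\|<1$. Hence $(1+\pi)u-\zeta$ is injective on $M_L^I$, with cokernel isomorphic to $M_L^I/(\pi-a)$. This is zero unless $I=J$ and $\zeta$ has order $p^k$. In that case it is a fiber of the $\calR_L^J$-module $M_L^J$, and has dimension $[K_\infty:\Qp(\mu_{p^\infty})]\rank M$.

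\emph{Step 2: closed annuli.} Let $n\ge n_0$. By \eqref{E:decomposition},
\[
N^{I/p^n}=\bigoplus_{i\in(\ZZ/p^n)^\times}(1+\pi)^i\varphi^n(M^I).
\]
The group $U_n$ preserves each summand, and $\Gamma/U_n$ permutes the summands freely, with $[\Zp^\times:\Gamma]$ orbits. So the $\Gamma$-invariants and coinvariants of $N_\eta^{I/p^n}$ are the direct sums, over one summand in each orbit, of the $U_n$-invariants and coinvariants. On the summand indexed by an integer $i$, we compute these with the topological generator $u=1+p^n/i$ of $U_n$. Since $u((1+\pi)^i)=(1+\pi)^i\varphi^n(1+\pi)$, we have
\[
(u-\eta(u))\big((1+\pi)^i\varphi^n(v)\big)=(1+\pi)^i\varphi^n\big((1+\pi)u(v)-\eta(u)v\big).
\]
Thus Step 1 applies with $\zeta=\eta(u)$. It shows that $\rmC_\gamma(N_\eta^{I/p^n})$ is acyclic unless $I=J$ and $\eta|_{U_n}$ has order $p^k$. In that case its cohomology lies in degree $1$ and has dimension
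\[
[\Zp^\times:\Gamma]\,[K_\infty:\Qp(\mu_{p^\infty})]\rank M=[K:\Qp]\rank M.
\]

\emph{Step 3: gluing.} Let $r=r_0/p^m$ with $m\ge n_0$. By Theorem B, the \v{C}ech sequence
\[
0\to M^r\to\prod_{n\ge m}M^{J/p^n}\to\prod_{n>m}M^{J'/p^n}\to0
\]
is exact. Applying the projector $1-\varphi\psi$ and twisting, we get the same sequence for $N_\eta$. Now apply $\rmC_\gamma$. If $\eta=1$, all factors of both products become acyclic, which proves (1). If $\eta|_{U_m}$ has order at least $p^k$, there is exactly one $n\ge m$ for which $\eta|_{U_n}$ has order $p^k$. Only the factor of the first product with this index contributes, which proves (2).
\end{proof}

\begin{cor}\label{C:model}
For all sufficiently small $r$ and all $0<s\le r/p$, the maps
\[
\rmC_\gamma(\Phi^{[s,r]})\leftarrow\rmC_\gamma(\Phi^r)\to\rmC_{\varphi,\gamma}(M)\to\rmC_{\psi,\gamma}(M)
\]
are quasi-isomorphisms.
\end{cor}
\begin{proof}
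By \eqref{E:basic} and Proposition~\ref{P:psi=0}(1), the map $\rmC_\gamma(\Phi^r)\to\rmC_\gamma(\Psi^r)$ is a quasi-isomorphism for small $r$. Taking the direct limit over $r$ gives the claim for the last arrow. The other two then follow from Lemma~\ref{L:radius}.
\end{proof}

\section{The Herr complex}\label{S:herr}

In this section we prove the assertions of the main theorem that concern $\rmC_{\varphi,\gamma}(M)$. Finiteness comes first, since both the Euler--Poincar\'e formula and duality are deduced from it.

\subsection{Finiteness and base change}\label{S:finiteness}

\begin{theorem}\label{T:finite}
We have $\rmC_{\varphi,\gamma}(M)\in\Dperf^{[0,2]}(A)$. For every morphism $A\to B$ of affinoid algebras, the map $\rmC_{\varphi,\gamma}(M)\Lotimes_AB\to\rmC_{\varphi,\gamma}(M\whotimes_AB)$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
For closed $I$, the monomials $\pi^j$, rescaled by powers of $p$, identify $\calR_A^I$ with $c_0(A)$. If $I'$ is a closed interval in the interior of $I$, then $|\pi^j|_{I'}/|\pi^j|_I\to0$ as $|j|\to\infty$, so $\calR_A^I\to\calR_A^{I'}$ is compact. Passing to summands of finite direct sums, we see that $(M^I)^\Delta$ is topologically projective and that $(M^I)^\Delta\to(M^{I'})^\Delta$ is compact. Hence the restriction
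\[
C=\rmC_\gamma(\Phi^{[r/p^3,r]})\to\rmC_\gamma(\Phi^{[r/p^2,r/p]})
\]
is compact in each degree. For small $r$ it is a quasi-isomorphism, and $C$ computes $\rmC_{\varphi,\gamma}(M)$, by Corollary~\ref{C:model}. Lemma~\ref{L:CS} gives a continuous homotopy equivalence $P\to C$, where $P$ is a complex of finite projective modules in degrees $[0,2]$.

Then $P\otimes_AB\to C\whotimes_AB$ is again a homotopy equivalence. If $r$ is also small enough for $M\whotimes_AB$, Corollary~\ref{C:model} identifies this map with the base change map.
\end{proof}

\subsection{The Euler characteristic}

We compute the Euler characteristic by moving $M$ in the family of its twists.

\begin{notation}
Let $Y$ be the quasi-Stein space with ring of functions $\Lambda=\Lambda_A$, and let $Y_n=\Max(\Lambda_n)$ be the affinoid $|X|\le\omega^{1/n}$ in $Y$. The \emph{cyclotomic deformation} $M_n=M\whotimes_A\Lambda_n$ is the $(\varphi,\Gamma)$-module with coefficients in $\Lambda_n$ on which $\varphi$ acts by $\varphi\otimes1$ and $g\in\Gamma$ acts by $g\otimes[g]^{-1}$. A point $y\in Y_n$ defines a character $\eta_y\colon\Gamma\to\kappa_y^\times$ with $X(y)=\eta_y(\gamma)-1$, and the specialization of $M_n$ at $y$ is $M_y=M\otimes_A\kappa_y(\eta_y^{-1})$. We write $\Phi_y$ and $N_y$ for the objects attached to $M_y$.
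\end{notation}

\begin{lemma}\label{L:boundary}
Fix $r$. There is $\rho<1$ such that, for all $y\in Y$ with $|X(y)|>\rho$, the complex $\rmC_{\psi,\gamma}(M_y)$ is quasi-isomorphic to $\rmC_\gamma(N_y^{r/p})$ and has cohomology only in degree $1$.
\end{lemma}
\begin{proof}
Let $\rho$ be the larger of the spectral radii of $T=\gamma-1$ on the two terms of $\Phi^{[r/p,r]}$. Then $\rho<1$ by Lemma~\ref{L:continuity}, and these spectral radii do not increase under $\otimes_A\kappa_y$. On the terms of $\Phi_y^{[r/p,r]}$, the twisted action of $\gamma-1$ is $\eta_y(\gamma)^{-1}(T-X(y))$, which is invertible when $|X(y)|>\rho$. So $\rmC_\gamma(\Phi_y^r)$ is acyclic by Lemma~\ref{L:radius}(2). Now \eqref{E:basic} and Lemma~\ref{L:radius}(1) give the quasi-isomorphism. Finally, $\gamma-1$ is injective on $N_y^{r/p}\subseteq M_y^{[r/p,r/p]}$.
\end{proof}

\begin{theorem}\label{T:euler}
The Euler characteristic of $\rmC_{\varphi,\gamma}(M)$ is $-[K:\Qp]\rank M$.
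\end{theorem}
\begin{proof}
By base change we may assume that $A$ is a field. The points $y\in Y$ with $\eta_y|_\Delta=1$ form an open disc, which meets each $Y_n$ in a closed disc. By Theorem~\ref{T:finite} for the $M_n$, the Euler characteristic of $\rmC_{\varphi,\gamma}(M_y)$ is constant on this open disc. At the center we have $M_y=M$.

Fix $r$ such that Proposition~\ref{P:psi=0} holds for $r/p$. Take $y$ in the disc such that $\eta_y(\gamma)$ is a root of unity of order $p^j$. As $j\to\infty$ we have $|X(y)|\to1$. For large $j$, Lemma~\ref{L:boundary} and Proposition~\ref{P:psi=0}(2) therefore show that the cohomology of $M_y$ lies in degree $1$ and has dimension $[K:\Qp]\rank M$.
\end{proof}

\subsection{Duality}

Over a field, the duality between $H^0$ and $H^2$ follows from the residue pairing, because $H^2$ is finite-dimensional. The remaining cases are formal consequences of this one.

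\begin{notation}
Suppose that $A=L$ is a field. For $f\in\calR_L$, let $\res(f)$ be the coefficient of $\pi^{-1}$ in $f/(1+\pi)$. The Robba ring is self-dual \cite[Theorem~5.4]{crew}: the linear forms on $\calR_L$ that are continuous on every $\calR_L^r$ are exactly the maps $f\mapsto\res(hf)$, each for a unique $h\in\calR_L$.

As a form on $\calR_L(1)$, the map $\res$ is invariant under $\psi$ and $\Gamma$. Indeed, these operators preserve its kernel, which is the image of $(1+\pi)\frac{d}{d\pi}$, and we have $\psi(\pi^{-1})=\pi^{-1}$ and $g(\pi^{-1})\in g^{-1}\cdot\pi^{-1}+\Zp[\![\pi]\!]$. The trace $\Tr\colon\calR_L(\pi_K)\to\calR_L$ commutes with $\varphi$ and $\Gamma$, hence with $\psi$. So $\tau=\res\circ\Tr\colon\calR_L(\pi_K)(1)\to L$ is also invariant under $\psi$ and $\Gamma$.

For $v\in M$ and $w\in M^*$, put $\{v,w\}=\tau(\langle v,w\rangle)$, where $\langle-,-\rangle$ is the evaluation pairing. Since $\psi\langle\varphi v,w\rangle=\langle v,\psi w\rangle$, we have
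\begin{equation}\label{E:adjoint}
\{\varphi v,w\}=\{v,\psi w\},\qquad\{gv,gw\}=\{v,w\}\quad(g\in\Gamma).
\end{equation}
\end{notation}

\begin{lemma}\label{L:H0H2}
If $A=L$ is a field, then $\{-,-\}$ induces a perfect pairing $H^0(M)\times H^2(M^*)\to L$.
\end{lemma}
\begin{proof}
Since $\calR_L(\pi_K)$ is finite \'etale over $\calR_L$, the pairing $\Tr\langle-,-\rangle$ of finite projective $\calR_L$-modules is perfect. So $\{-,-\}$ identifies $M$ with the space of linear forms on $M^*$ that are continuous on every $(M^*)^r$.

Let $H=H^2(\rmC_{\psi,\gamma}(M^*))$. This is the space of coinvariants of $M^*$ under $\psi$ and $\Gamma$, and it is finite-dimensional by Theorem~\ref{T:finite}. By Lemma~\ref{L:radius}(1), for every $r$ it is also the quotient of $(M^*)^r$ by the sum of the images of $\psi-1$, $\gamma-1$ and $\delta-1$ for $\delta\in\Delta$. A continuous map of Fr\'echet spaces with finite-dimensional cokernel has closed image, by the open mapping theorem. So every linear form on $H$ is continuous on every $(M^*)^r$. By \eqref{E:adjoint}, the dual of $H$ is therefore the space of elements of $M$ fixed by $\varphi$ and $\Gamma$. Finally, the isomorphism $H^2(M^*)\to H$ of Corollary~\ref{C:model} sends the class of $w$ to that of $-\psi w$, which is the class of $-w$.
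\end{proof}

\begin{defn}
The ring $H^0(\calR(\pi_K))$ is finite over $\Qp$, and a function on an annulus that is algebraic over $\Qp$ is constant. Hence $H^0(\calR(\pi_K))=(F')^{\varphi=1}=\Qp$. By Lemma~\ref{L:H0H2}, the map $\tau$ induces an isomorphism $H^2(\calR(\pi_K)(1))\cong\Qp$. Base change extends it to $H^2(\calR_A(\pi_K)(1))\cong A$ for every $A$. Composing with the usual cup product of Herr complexes \cite{herr2}, we get the \emph{Tate pairing}
\[
\rmC_{\varphi,\gamma}(M)\otimes_A\rmC_{\varphi,\gamma}(M^*)\xrightarrow{\ \cup\ }\rmC_{\varphi,\gamma}(\calR_A(\pi_K)(1))\to A[-2].
\]
It is compatible with base change. Any other normalization of the isomorphism over $\Qp$, such as the one in \cite{kpx}, multiplies the pairing by an element of $\Qp^\times$.
\end{defn}

\begin{theorem}\label{T:duality}
The Tate pairing induces an isomorphism
\[
\rmC_{\varphi,\gamma}(M)\to\RHom_A(\rmC_{\varphi,\gamma}(M^*),A)[-2].
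\]
\end{theorem}
\begin{proof}
Both sides are perfect and commute with base change. By Nakayama's lemma for the top cohomology of the cone, we may assume that $A=L$ is a field. We must show that $H^i(M)\to H^{2-i}(M^*)^\vee$ is bijective. For $i=0,2$, this is Lemma~\ref{L:H0H2} for $M$ and $M^*$. For $i=1$ it is enough to prove injectivity, since injectivity for $M^*$ then shows that the dimensions agree.

Write $\mathbf{1}=\calR_L(\pi_K)$. A class in $H^1(M)$ is represented by a pair $c=(a,b)$ in $M^\Delta$ with $(\gamma-1)a=(\varphi-1)b$. It defines an extension $E=M\oplus\calR_L(\pi_K)e$ of $\mathbf{1}$ by $M$, where $\Delta$ fixes $e$ and
\[
\varphi(e)=e+a,\qquad\gamma^t(e)=e+\frac{\gamma^t-1}{\gamma-1}\,b\quad(t\in\Zp).
\]
Thus $de=c$. Consider the dual sequence $0\to\mathbf{1}^*\to E^*\to M^*\to0$. If $w$ is a $1$-cocycle for $M^*$ and $\tilde w$ is a cochain for $E^*$ lifting it, the Leibniz rule gives $d(e\cup\tilde w)=c\cup w+d\tilde w$. So the connecting map $H^1(M^*)\to H^2(\mathbf{1}^*)$ is $w\mapsto-c\cup w$.

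Suppose that $c$ pairs to zero with $H^1(M^*)$. Then $H^2(\mathbf{1}^*)\to H^2(E^*)$ is injective. By Lemma~\ref{L:H0H2}, its transpose $H^0(E)\to H^0(\mathbf{1})$ is surjective. So $d(e-v)=0$ for some $v\in M^\Delta$, and $c=dv$ is a coboundary.
\end{proof}

\section{The Iwasawa complex}\label{S:iwasawa}

It remains to treat $\rmC_\psi(M)$. Over each $Y_n$ it is the Herr complex of the cyclotomic deformation, and Lemma~\ref{L:boundary} provides the bound needed to pass from the $Y_n$ to $Y$.

\subsection{Comparison with the cyclotomic deformation}

\begin{prop}\label{P:comparison}
The complex $\rmC_\psi(M)$ has coadmissible cohomology over $\Lambda$. There are isomorphisms $\rmC_\psi(M)\otimes_\Lambda\Lambda_n\cong\rmC_{\psi,\gamma}(M_n)$ in the derived category, compatible with change of $n$ and of $A$.
\end{prop}
\begin{proof}
Fix $r$, and put $D_n=\rmC_\gamma([M_n^r\xrightarrow{\psi-1}M_n^r])$ and $D=\varprojlim_nD_n$. By Lemma~\ref{L:radius}(1), the map $D_n\to\rmC_{\psi,\gamma}(M_n)$ is a quasi-isomorphism for all $n$. By Theorem~\ref{T:finite} and the flatness of $\Lambda_{n+1}\to\Lambda_n$, the modules $H^i(D_n)$ form a coherent sheaf on $Y$. In particular, their $\mathbf{R}^1\varprojlim$ vanishes. So does that of the terms of the $D_n$, which are Fr\'echet spaces with dense transition maps \cite[0.13.2.4]{ega3}. Hence $H^i(D)=\varprojlim_nH^i(D_n)$ is coadmissible, and $D\otimes_\Lambda\Lambda_n\to D_n$ is a quasi-isomorphism.

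It remains to identify $D$ with $\rmC_\psi(M)$. Put $V=(\varprojlim_nM_n^r)^\Delta$. By Lemma~\ref{L:radius}(1), it is enough to show that the sequence
\begin{equation}\label{E:division}
0\to V\xrightarrow{\gamma-1}V\xrightarrow{\ev}M^r\to0,\qquad\ev(v\otimes\lambda)=\lambda v,
\end{equation}
is exact, since its maps are $\Lambda$-linear, commute with $\psi$, and are natural in $A$.

Averaging over $\Delta$ identifies $V$ with the space of series $\sum_{j\ge0}v_jX^j$, with $v_j\in M^r$, that converge on the open unit disc. Let $T$ be the operator $\gamma-1$ of $M^r$, acting on coefficients. The first map in \eqref{E:division} becomes $(1+X)^{-1}(T-X)$, and the second becomes $\sum v_jX^j\mapsto\sum T^jv_j$. Put
\[
Q(vX^j)=\sum_{i=0}^{j-1}T^{j-1-i}(v)X^i.
\]
For each $s$, and each $\rho<1$ exceeding the spectral radius of $T$ on $M^{[s,r]}$, the map $Q$ is bounded for the norm $\sup_j|v_j|_{[s,r]}\rho^j$. So it extends continuously to $V$. The identities $Q\circ(X-T)=1$ and $(X-T)\circ Q=1-\ev$ hold on monomials, hence on $V$, and they show that \eqref{E:division} is exact.
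\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of the main theorem]
Part (1) is Proposition~\ref{P:projective}. The assertions about the Herr complex are Corollary~\ref{C:model} and Theorems~\ref{T:finite}, \ref{T:euler} and~\ref{T:duality}. We deduce those about $\rmC_\psi(M)$.

(2), (3). By Proposition~\ref{P:comparison} and Theorem~\ref{T:finite}, we have
\[
\rmC_\psi(M)\otimes_\Lambda\Lambda_n\in\Dperf^{[0,2]}(\Lambda_n),\qquad
\rmC_\psi(M)\Lotimes_\Lambda\kappa_y\cong\rmC_{\psi,\gamma}(M_y).
\]
The dimension of $H^*(M_y)$ is bounded on each $Y_n$, by perfectness. Outside a sufficiently large $Y_n$ it equals $[K:\Qp]\rank M$, by Lemma~\ref{L:boundary} and Theorem~\ref{T:euler}. So Proposition~\ref{P:globalize} gives $\rmC_\psi(M)\in\Dperf^{[0,2]}(\Lambda)$. Its Euler characteristic can be computed at points of $Y$, where it is given by Theorem~\ref{T:euler}.

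For the other two parts, let $P,P'$ be perfect complexes over $\Lambda$. Perfect complexes have coadmissible cohomology. Applying this to $\RHom_\Lambda(P,P')$, we find that morphisms in the derived categories satisfy
\[
\Hom_\Lambda(P,P')=\varprojlim_n\Hom_{\Lambda_n}(P\otimes_\Lambda\Lambda_n,P'\otimes_\Lambda\Lambda_n).
\]
Applying it to a cone, we find that a morphism $P\to P'$ is an isomorphism if it becomes one over every $\Lambda_n$.

(4) The involution $\iota$ preserves $Y_n$ and identifies $((M^*)_n)^\iota$ with $(M_n)^*$. By Proposition~\ref{P:comparison}, Theorem~\ref{T:duality} for $M_n$ thus gives an isomorphism
\[
\rmC_\psi(M)\otimes_\Lambda\Lambda_n\to\RHom_\Lambda(\rmC_\psi(M^*)^\iota,\Lambda)[-2]\otimes_\Lambda\Lambda_n.
\]
These isomorphisms are compatible as $n$ varies, so they come from a unique isomorphism over $\Lambda$.

(5) The base change map is a morphism of perfect complexes over $\Lambda_B$. Over $\Lambda_n\whotimes_AB$, Proposition~\ref{P:comparison} identifies it with the base change map for the Herr complex of $M_n$ along $\Lambda_n\to\Lambda_n\whotimes_AB$. That map is an isomorphism by Theorem~\ref{T:finite}.
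\end{proof}

\begin{remark}
The proof also describes the individual cohomology groups, as in \cite[Theorem~4.4.6]{kpx}. Outside some $Y_n$, the fibers of $\rmC_\psi(M)$ have cohomology only in degree $1$. So on that region the sheaf attached to $M/(\psi-1)$ vanishes, and the sheaf attached to $M^{\psi=1}$ is locally free of rank $[K:\Qp]\rank M$. Applying Lemma~\ref{L:generation} to the latter sheaf, and then to the relations among a finite set of generators, shows that $M^{\psi=1}$ is finitely presented over $\Lambda_A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alm} J.~Ansch\"utz, A.-C.~Le Bras, and L.~Mann, A 6-functor formalism for solid quasi-coherent sheaves on the Fargues--Fontaine curve, \texttt{arXiv:2412.20968}.

\bibitem{bellovin-hodge} R.~Bellovin, $p$-adic Hodge theory in rigid analytic families, \textit{Algebra Number Theory} \textbf{9} (2015), 371--433.

\bibitem{bellovin} R.~Bellovin, Cohomology of $(\varphi,\Gamma)$-modules over pseudorigid spaces, \textit{Int. Math. Res. Not.} \textbf{2024}, no.~4, 2999--3051.

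\bibitem{berger} L.~Berger, \'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es, \textit{Ast\'erisque} \textbf{319} (2008), 13--38.

\bibitem{chenevier} G.~Chenevier, Sur la densit\'e des repr\'esentations cristallines de $\mathrm{Gal}(\overline{\mathbb{Q}}_p/\Qp)$, \textit{Math. Ann.} \textbf{355} (2013), 1469--1525.

\bibitem{cc} F.~Cherbonnier and P.~Colmez, Repr\'esentations $p$-adiques surconvergentes, \textit{Invent. Math.} \textbf{133} (1998), 581--611.

\bibitem{colmez} P.~Colmez, Repr\'esentations de $\mathrm{GL}_2(\Qp)$ et $(\varphi,\Gamma)$-modules, \textit{Ast\'erisque} \textbf{330} (2010), 281--509.

\bibitem{crew} R.~Crew, Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve, \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{31} (1998), 717--763.

\bibitem{forster} O.~Forster, Zur Theorie der Steinschen Algebren und Moduln, \textit{Math. Z.} \textbf{97} (1967), 376--405.

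\bibitem{ega3} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, \textit{Publ. Math. IH\'ES} \textbf{11} (1961).

\bibitem{herr1} L.~Herr, Sur la cohomologie galoisienne des corps $p$-adiques, \textit{Bull. Soc. Math. France} \textbf{126} (1998), 563--600.

\bibitem{herr2} L.~Herr, Une approche nouvelle de la dualit\'e locale de Tate, \textit{Math. Ann.} \textbf{320} (2001), 307--337.

\bibitem{jain} Y.~Jain, Iwasawa cohomology of pseudorigid families of $(\varphi,\Gamma)$-modules, \texttt{arXiv:2610.15845}.

\bibitem{kedlaya} K.S.~Kedlaya, Slope filtrations for relative Frobenius, \textit{Ast\'erisque} \textbf{319} (2008), 259--301.

\bibitem{kl-imperfect} K.S.~Kedlaya and R.~Liu, Relative $p$-adic Hodge theory, II: Imperfect period rings, \texttt{arXiv:1602.06899}.

\bibitem{kl-finiteness} K.S.~Kedlaya and R.~Liu, Finiteness of cohomology of local systems on rigid analytic spaces, \texttt{arXiv:1611.06930}.

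\bibitem{kp} K.S.~Kedlaya and J.~Pottharst, On categories of $(\varphi,\Gamma)$-modules, \texttt{arXiv:1608.03692}.

\bibitem{kpx} K.S.~Kedlaya, J.~Pottharst, and L.~Xiao, Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules, \textit{J. Amer. Math. Soc.} \textbf{27} (2014), 1043--1115.

\bibitem{kiehl} R.~Kiehl, Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie, \textit{Invent. Math.} \textbf{2} (1967), 256--273.

\bibitem{liu} R.~Liu, Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring, \textit{Int. Math. Res. Not.} \textbf{2008}, no.~3.

\bibitem{mikami} Y.~Mikami, Finiteness and duality of cohomology of $(\varphi,\Gamma)$-modules and the 6-functor formalism of locally analytic representations, \texttt{arXiv:2504.01780}.

\bibitem{mumford} D.~Mumford, \textit{Abelian varieties}, Oxford University Press, 1970.

\bibitem{pottharst} J.~Pottharst, Cyclotomic Iwasawa theory of motives, preprint.

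\bibitem{ss} M.~Schneider and R.~Steingart, Universal norms of partially de Rham $B$-pairs and perfectness in Lubin--Tate Iwasawa theory, \texttt{arXiv:2610.20445}.

\bibitem{st} P.~Schneider and J.~Teitelbaum, Algebras of $p$-adic distributions and admissible representations, \textit{Invent. Math.} \textbf{153} (2003), 145--196.

\bibitem{sv} P.~Schneider and O.~Venjakob, Reciprocity laws for $(\varphi_L,\Gamma_L)$-modules over Lubin--Tate extensions, \texttt{arXiv:2301.11606}.

\bibitem{steingart1} R.~Steingart, Finiteness of analytic cohomology of Lubin--Tate $(\varphi_L,\Gamma_L)$-modules, \texttt{arXiv:2209.12527}.

\bibitem{steingart2} R.~Steingart, Iwasawa cohomology of analytic $(\varphi_L,\Gamma_L)$-modules, \texttt{arXiv:2212.02275}.

\end{thebibliography}
\end{document}
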